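\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\ssec}{\subsection}
\newcommand{\ot}{\otimes}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\comod}{\operatorname{-comod}}

\begin{document}
\title{Hecke eigen-objects without the flatness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\ssec{}
Arkhipov and Gaitsgory identified modules over the small quantum group with modules over the big one that satisfy a Hecke eigen-condition \cite[Theorem 2.4]{AG}. They proved this in the following general form \cite[Theorem 2.8]{AG}.

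Let $\CO\subset\CA$ be Hopf algebras, let $\fm\subset\CO$ be the augmentation ideal, and put $\fa=\CA/\fm\CA$. (This choice of $\fa$ expresses their conditions (i) and (iii).) Let $\fC(\CA,\CO)$ be the category of $\CA$-comodules with a compatible $\CO$-action. Then
$$\Psi:\fC(\CA,\CO)\to\fa\comod,\qquad N\mapsto N/\fm N$$
is an equivalence, provided that
\begin{itemize}
\item[(ii)] $\CA^{\fa}=\CO$, and
\item[(iv)] $\CA$ is faithfully flat over $\CO$, or induction from $\fa$ to $\CA$ is exact and faithful.
\end{itemize}
Under faithful flatness this goes back to Takeuchi \cite{Ta}.

Condition (ii) is necessary. The difficult one is (iv), which is the subject of \cite[Question 3.5.4]{Mo}. It holds if $\CO$ is commutative and the field is $\CC$ \cite[Proposition 3.12]{AG}, or if $\CA$ is cosemisimple \cite{Ch2}. Skryabin has proved it in the following cases:
\begin{itemize}
\item $\CA$ is stably finite and $\CO$ is finite-dimensional or commutative \cite{Sk2,Sk4};
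\item $\CA$ is residually finite-dimensional and both algebras are Noetherian \cite{Sk3};
\item $\CO$ is semiprime, Noetherian and of finite global dimension \cite[Theorem 0.2]{Sk4}.
\end{itemize}
It can fail when an antipode is not bijective \cite{Sch}. It can also fail when (ii) holds and both antipodes are bijective \cite[Theorem 0.1, Corollary 1.4]{Sk4}, but in those examples $\CA$ is not stably finite.

\ssec{}
Our main result, Theorem \ref{main}, removes (iv). If $\CA$ is stably finite and the antipodes are bijective, then $\Psi$ is an equivalence \emph{if and only if} (ii) holds. This covers every Hopf algebra of matrix coefficients of finite-dimensional modules, over any field.

If $\CO$ is Noetherian, or just of finite uniform dimension, then (ii) can be removed too: it is enough that $\CA$ be stably finite, or that $\CO$ have finite weak global dimension. In particular, a Noetherian Hopf algebra is faithfully flat over all its Noetherian Hopf subalgebras.

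Theorem \ref{sharp} shows that (ii) cannot be removed in general. It fails for a residually finite-dimensional $\CA$ coming from the Yangian of $\mathfrak{gl}_3$, which gives a negative answer to Chirvasitu's question whether epimorphisms between Hopf algebras with bijective antipodes are surjective \cite{Ch1}. It also fails for an $\CO$ of global dimension $1$. This answers the question following \cite[Theorem 0.2]{Sk4}: there ``semiprime'' can be dropped, but ``Noetherian'' cannot.

We do not decide whether a Noetherian Hopf algebra can have a non-Noetherian Hopf subalgebra. Proposition \ref{dominion} reduces this to a question about epimorphisms.

\ssec{}
Sect.~1 collects facts about $\fC(\CA,\CO)$, and Sect.~2 contains the statements. In Sect.~3 we prove the main theorem by a form of Clifford theory, which reduces it to finite-dimensional algebras attached to simple comodules. Sect.~4 describes what happens without (ii). The two counterexamples are constructed in Sect.~5.

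\section{Hopf modules}

\ssec{The category $\fC$}
We work over a field $k$. Comodules are left comodules, with coaction $\delta(x)=x_{-1}\ot x_0$. An object of $\fC=\fC(\CA,\CO)$ is a left $\CO$-module $N$ with an $\CA$-coaction such that $\delta(on)=o_1n_{-1}\ot o_2n_0$. For an $\CA$-comodule $X$ we have the object $\CO\ot X$ with the diagonal coaction, and
$$\Hom_\fC(\CO\ot X,N)=\Hom^\CA(X,N),\qquad \Psi(\CO\ot X)=X.$$

Let $\pi:\CA\to\fa$ be the projection. The right adjoint of $\Psi$ is the cotensor product $\Ind(M)=\CA\,\square_\fa M$. We put
$$\CA^\fa=\Ind(k)=\{a\mid a_1\ot\pi(a_2)=a\ot\pi(1)\}.$$
By the fundamental theorem on Hopf modules, applied to $\CA\ot_\CO N$,
\begin{equation}\label{fund}
\CA\ot_\CO N\simeq\CA\ot\Psi(N),\qquad N\in\fC.
\end{equation}

The next lemma is the formal part of the argument in \cite[Sect.~3]{AG}.

\begin{lem}\label{formal}
Suppose that $\Psi$ is exact and kills no non-zero object. Then $\Psi$ is an equivalence, (ii) holds, and $N$ is finitely generated over $\CO$ if and only if $\dim\Psi(N)<\infty$. The hypothesis is satisfied if all objects of $\fC$ are flat over $\CO$.
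\end{lem}

\begin{proof}
The counit $\Psi\Ind(M)\to M$ is bijective for cofree $M$, hence for all $M$ by left exactness. Since $\Psi$ reflects isomorphisms, the unit is bijective as well. At the object $\CO$ this gives (ii). If a finite-dimensional subcomodule $X\subset N$ maps onto $\Psi(N)$, then $\CO\ot X\to N$ is onto, which gives the third claim.

If all objects are flat, then $\Psi$ is exact and $N$ embeds in $\CA\ot_\CO N$. So $\Psi(N)\neq0$ for $N\ne0$, by \eqref{fund}.
\end{proof}

\ssec{Two finiteness conditions}
A ring $R$ is \emph{stably finite} if $xy=1$ implies $yx=1$ in every $M_n(R)$. This property passes to subrings, matrix rings, opposite rings and direct limits. It holds for residually finite-dimensional algebras.

A ring has \emph{finite uniform dimension} if it contains no infinite direct sum of non-zero left ideals. Left Noetherian rings and left Ore domains are examples. Such a ring is stably finite. Sciandra \cite[Theorem 6.1]{Sc} has shown that a Hopf algebra of finite uniform dimension has a bijective antipode; a short proof is included in Sect.~\ref{antipode}.

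\ssec{Inner Hom}
Assume for the rest of this section that both antipodes are bijective. For finite-dimensional $\CA$-comodules $X,Y$, give $\Hom_k(X,Y)$ the coaction
$$f_{-1}\ot f_0(x)=f(x_0)_{-1}S^{-1}(x_{-1})\ot f(x_0)_0.$$
Then evaluation and composition are colinear. Let $[X,Y]\subset\Hom_k(X,Y)$ be the largest subcomodule on which $\CA$ coacts through $\CO$. This is the inner Hom of the theory of module categories \cite{Os}. For $f\in[X,Y]$ define
$$\tilde f:\CO\ot X\to\CO\ot Y,\qquad \tilde f(o\ot x)=oS(f_{-1})\ot f_0(x).$$

\begin{lem}\label{inner}
{\em (a)} The map $f\mapsto\tilde f$ is a bijection $[X,Y]\to\Hom_\fC(\CO\ot X,\CO\ot Y)$, with inverse $\Psi$. In particular, $[X,Y]\subset\Hom^\fa(X,Y)$.

\noindent{\em (b)} If (ii) holds, then $[X,Y]=\Hom^\fa(X,Y)$.

\noindent{\em (c)} If $X,Y$ are simple and $[X,Y]\ne0$, then $\CO\ot Y$ is a quotient of $(\CO\ot X)^n$, and $\CO\ot X$ is a subobject of $(\CO\ot Y)^n$, for some $n$.
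\end{lem}

\begin{proof}
(a) The map $a\ot y\mapsto ay_{-1}\ot y_0$ identifies $\CA\ot Y$ with a cofree comodule. Hence the colinear maps $X\to\CA\ot Y$ are exactly the maps
$$\theta_f(x)=x_{-1}S(f(x_0)_{-1})\ot f(x_0)_0=S(f_{-1})\ot f_0(x),\qquad f\in\Hom_k(X,Y).$$
Such a map lands in $\CO\ot Y$ if and only if $f\in[X,Y]$.

(b) Let $f$ be $\fa$-colinear. Applying $(1\ot\pi)\Delta$ to the first factor of $\theta_f(x)$ gives
$$x_{-1}S(f(x_0)_{-1})\ot\pi\bigl(f(x_0)_{-3}S(f(x_0)_{-2})\bigr)\ot f(x_0)_0.$$
The middle factor collapses to $\pi(1)$, so $\theta_f(x)\in\CA^\fa\ot Y$.

(c) The images of all $f\in[X,Y]$ span a non-zero subcomodule, which is $Y$. Since $1\ot f(x)=f_{-1}\cdot\tilde f_0(1\ot x)$, the images of the $\tilde f$ span $\CO\ot Y$.

The common kernel of the $f$ is a proper subcomodule of $X$, so it is zero. If all $\tilde f$ kill $w\in\CO\ot X$, then $(1\ot f)(w)=\tilde f_0(w)\cdot(S^2(f_{-1})\ot1)=0$ for all $f$. Hence $w=0$.
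\end{proof}

\section{The main result}

\begin{thm}\label{main}
Let $\CO\subset\CA$ be Hopf algebras over a field. Assume one of the following:
\begin{enumerate}
\item $\CA$ is stably finite, both antipodes are bijective, and $\CA^\fa=\CO$;
\item $\CA$ is stably finite and $\CO$ has finite uniform dimension;
\item $\CO$ has finite uniform dimension and finite weak global dimension.
\end{enumerate}
Then $\Psi:\fC(\CA,\CO)\to\fa\comod$ is an equivalence, and it matches $\CO$-finitely generated objects with finite-dimensional comodules. Moreover, every object of $\fC(\CA,\CO)$ is projective over $\CO$, and $\CA$ is faithfully flat over $\CO$ on both sides.
\end{thm}

The equivalence persists when $\CO$ is a directed union of Hopf subalgebras satisfying (2) or (3), since all objects are then flat over $\CO$. This recovers the results on commutative $\CO$ quoted in the introduction.

\begin{cor}
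{\em (a)} A left or right Noetherian Hopf algebra is faithfully flat over every left or right Noetherian Hopf subalgebra.

\noindent{\em (b)} A Hopf algebra that is a domain of finite Gelfand--Kirillov dimension is faithfully flat over every Hopf subalgebra; that is, it has property {\em (FF)} of \cite{GZ}.
\end{cor}

\begin{proof}
Apply case (2) to the pair, or to the pair with opposite products and coproducts. In (b), all subalgebras are Ore domains.
\end{proof}

\ssec{Quantum groups}\label{quantum}
Let $U$ be a Hopf algebra with bijective antipode. Let $\mathcal D\subset\mathcal C$ be full subcategories of finite-dimensional $U$-modules that contain $k$ and are closed under sums, subquotients, tensor products and both duals. Their matrix coefficients form Hopf algebras $\CO\subset\CA$; we use the opposite coproduct, so that modules become left comodules. As in \cite[Sect.~2.2]{AG}, $\fC(\CA,\CO)$ is the category of ind-objects of $\mathcal C$ with a Hecke eigen-structure for $\mathcal D$.

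The algebra $\CA$ embeds in the product of the algebras $C^*$, where $C$ runs over finite-dimensional subcoalgebras of $U$. So it is residually finite-dimensional. Therefore \emph{Hecke eigen-objects are equivalent to $\fa$-comodules if and only if (ii) holds, and this is always so when $\CO$ is Noetherian}.

For the big quantum group, (ii) and (iv) thus hold for formal reasons, regardless of the root of unity and the characteristic. That case was already accessible through \cite{Sk4}; see \cite{Ne} for the explicit description of $\fa$ at all complex roots of unity. The new point is that neither algebra has to be commutative and $\CA$ need not be Noetherian.

\begin{thm}\label{sharp}
In each of the following classes there is a pair $\CO\subset\CA$ with bijective antipodes for which (ii) fails, $\Psi$ is not an equivalence, and $\CA$ is neither left nor right flat over $\CO$:

\noindent{\em (a)} $k=\CC$, and $\CA$ is residually finite-dimensional;

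\noindent{\em (b)} $k$ is arbitrary, and $\CO$ has global dimension $1$.

\noindent Moreover, there is a non-surjective epimorphism between residually finite-dimensional Hopf algebras with bijective antipodes.
\end{thm}

Together with \cite[Theorem 0.1]{Sk4}, this shows that stable finiteness, condition (ii), finite uniform dimension and finite weak global dimension are each needed wherever they occur in Theorem \ref{main}.

\section{Proof of the main theorem}

\ssec{Finite-dimensional comodule algebras}
Let $H$ be a Hopf algebra and $B$ an $H$-comodule algebra. A $B$-module is \emph{equivariant} if it carries a coaction for which the action map is colinear. An ideal is \emph{costable} if it is a subcomodule. Call $B$ \emph{prime} if a product of two non-zero costable ideals is non-zero. The following lemma is a variant of results of Skryabin \cite{Sk2}, and the proof uses his method.

\begin{lem}\label{free}
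Let $H$ be stably finite with bijective antipode, and let $B\neq0$ be finite-dimensional and prime. For each finite-dimensional equivariant left or right $B$-module $M$, some power $M^t$, $t\ge1$, is free. Moreover, $B$ is self-injective.
\end{lem}

\begin{proof}
By passing to $H^{op}$ it suffices to treat left modules. Suppose first that $M\ne0$ and that $IM=M$ for every non-zero costable ideal $I$.

Let $r$ be the maximum of $\dim(M/PM)/\dim(B/P)$ over the maximal ideals $P$ of $B$, and fix a $P$ attaining it. Replacing $M$ by a power, we may assume that $r$ is an integer. Then $M$ has generators $e_1,\dots,e_r$, and $M/PM$ is free of rank $r$ over $B/P$.

Since $1\ot m=(S(m_{-1})\ot1)\delta(m_0)$, the elements $\delta(e_i)$ generate $H\ot M$ over $H\ot B$. Their images generate $H\ot M/PM$, which is free of rank $r$ over the stably finite ring $H\ot B/P$. So these images form a basis. A relation $\sum b_ie_i=0$ therefore forces all $b_i$ into $\delta^{-1}(H\ot P)$. This is a costable ideal contained in $P$, and it is zero because $PM\ne M$. Thus $M$ is free.

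Now let $M$ be a minimal non-zero costable left ideal. For a non-zero costable ideal $I$ we have $IMB\ne0$, so $IM=M$. Hence a power of $M$ is free, and then $IM=M$ gives $I=B$. So the assumption of the first step holds for every non-zero equivariant module.

Finally, $B^*$ is equivariant for the coaction that makes $B\ot B^*\to k$ colinear. Hence $B$ is a direct summand of a power of the injective module $B^*$.
\end{proof}

\ssec{The algebras $E_X$}
Until the end of the proof of Theorem \ref{criterion}, both antipodes are bijective and $\CO$ is stably finite. For a simple $\CA$-comodule $X$ put
$$E_X=[X,X]\simeq\End_\fC(\CO\ot X).$$
This is an $\CO$-comodule algebra. If $I$ is a non-zero costable ideal, then $IX$ is a non-zero subcomodule, so $IX=X$. Hence $E_X$ is prime.

\begin{lem}\label{EX}
The algebra $E=E_X$ is self-injective, and $\CO\ot X$ is flat over it. If $\CA$ is stably finite, or if $\CO$ has finite weak global dimension, then $X$ is projective over $E$.
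\end{lem}

\begin{proof}
Self-injectivity follows from Lemma \ref{free} with $H=\CO$.

For an $\CO$-module $W$, let $E$ act on $W\ot X$ by $e(w\ot x)=e_{-1}w\ot e_0x$. For $W=\CO$, the map $S\ot1$ identifies this action with the one by the operators $\tilde e$. It is also equivariant for the coaction on the first factor. So $\CO\ot X$ is a directed union of finite-dimensional equivariant modules, and is flat by Lemma \ref{free}.

By Lazard's theorem, $W\ot X$ is then flat over $E$ for every flat $W$. A finite flat resolution of $k$ thus gives a finite flat resolution of $X$. Since $E$ is finite-dimensional and self-injective, $X$ is then projective. If instead $\CA$ is stably finite, apply Lemma \ref{free} with $H=\CA$.
\end{proof}

For simple comodules write $Y\preceq X$ if $[Y,X]\ne0$, that is, if $Y$ embeds in the comodule $\CO\ot X$. This is a preorder by Lemma \ref{inner}(c). Call $X$ \emph{minimal} if $Y\preceq X$ implies $X\preceq Y$.

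\begin{thm}\label{criterion}
Let both antipodes be bijective and let $\CO$ be stably finite. The following are equivalent:

\noindent{\em (a)} $\Psi$ is an equivalence.

\noindent{\em (b)} Each simple $X$ is projective over $E_X$, and $\CO\ot X$ has finite length in $\fC$.

\noindent{\em (c)} Each simple $X$ is projective over $E_X$, and there is a minimal $Z\preceq X$.

\noindent{\em (d)} Every object of $\fC$ is projective over $\CO$.
\end{thm}

\begin{proof}
For a simple $X$ put $E=E_X$ and $P=\CO\ot X$. By Lemma \ref{EX}, $G(L)=L\ot_EP$ is an exact functor from finite-dimensional right $E$-modules to $\fC$.

(a)$\Rightarrow$(b). The comodule $\Psi(P)=X$ has finite length, and the functor $\Psi G(L)=L\ot_EX$ is exact.

(b)$\Rightarrow$(c). For a simple $Y$, let $\Sigma(Y)$ be the finite non-empty set of isomorphism classes of simple subobjects of $\CO\ot Y$. By Lemma \ref{inner}(c), $W\preceq Y$ implies $\Sigma(W)\subset\Sigma(Y)$.

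Choose $Y\preceq X$ with $\Sigma(Y)$ as small as possible. Choose $T\in\Sigma(Y)$ and a simple subcomodule $Z\subset T$. Then $Z\preceq Y\preceq X$. If $W\preceq Z$, then $\Sigma(W)=\Sigma(Y)$. Hence $Z\subset T\subset\CO\ot W$, that is, $Z\preceq W$. So $Z$ is minimal.

(c)$\Rightarrow$(d). We first show that each $G(L)$ is projective over $\CO$. For any left $E$-module $M$, the algebra $\CO\ot E$ acts on $\CO\ot M$, with $\CO$ acting by left multiplication and with
$$e(o\ot m)=oS(e_{-1})\ot e_0m.$$
For $M=E$ this module is free on $1\ot1$, because $o\ot e\mapsto oS(e_{-1})\ot e_0$ has the inverse $o\ot e\mapsto oe_{-1}\ot e_0$. Since $X$ is projective over $E$, it follows that $P$ is projective over $\CO\ot E$. Hence $G(L)$ is a direct summand of a power of $\CO\ot L$.

Now let $X$ be minimal and $L$ simple. We claim that $G(L)$ is simple. Since $E$ is self-injective, there is an exact sequence $0\to L\to E\to E^n$. It gives an exact sequence $0\to G(L)\to P\to P^n$, whence $\Hom_\fC(P,G(L))=L$.

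Let $T\subset G(L)$ be a non-zero subobject and $Y\subset T$ a simple subcomodule. Then $Y\preceq X$, so $X\preceq Y$. By Lemma \ref{inner}(c), $\CO\ot Y$ is a quotient of a power of $P$. Thus $\Hom_\fC(P,T)$ is a non-zero submodule of $L$, and so equals $L$. The images of the maps in $L$ span $G(L)$, so $T=G(L)$.

Consequently, for minimal $X$ the object $P=G(E)$ has finite length and its composition factors are projective over $\CO$. By Lemma \ref{inner}(c), the same holds for every quotient of $\CO\ot X$ with $X$ an arbitrary simple comodule. Every non-zero object of $\fC$ contains a non-zero quotient of this kind. So every object has a continuous well-ordered filtration with $\CO$-projective quotients, and is therefore projective.

(d)$\Rightarrow$(a) is Lemma \ref{formal}.
\end{proof}

\ssec{Proof of Theorem \ref{main}, case (1)}
By Lemma \ref{EX} and Theorem \ref{criterion}, it suffices to show that every simple $X$ is minimal. Let $Y\preceq X$, and put
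$$Z=X\oplus Y,\qquad E=[Z,Z],\qquad B=\End_E(Z)^{op}.$$
We write the action of $B$ on the right. By Lemma \ref{inner}(b), $E$ is the commutant of the action of $\fa^*$ on $Z$. A commutant equals its own double commutant, so
\begin{equation}\label{double}
\End_B(Z)=E.
\end{equation}
This is the only use of (ii).

Give $\End_k(Z)^{op}$ the coaction that makes its right action on $Z$ colinear. It is then an $\CA$-comodule algebra. The map $e\ot z\ot b\mapsto(ez)b-e(zb)$ from $E\ot Z\ot\End_k(Z)$ to $Z$ is colinear. By duality, $B$ is the kernel of a colinear map, and hence a comodule subalgebra. Since $E$ contains the projections onto $X$ and $Y$, both are equivariant $B$-modules.

Let $I\subset B$ be a non-zero costable ideal. Each of $XI\subset X$ and $YI\subset Y$ is either zero or everything. The maps in $[Y,X]$ are $B$-linear and their images span $X$. So $YI=0$ implies $XI=0$. Conversely, if $XI=0$, then a non-zero element of $[Y,X]$ kills $YI$, so $YI=0$. Since $B$ acts faithfully, we get $ZI=Z$. Thus $B$ is prime.

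By Lemma \ref{free} with $H=\CA$, some powers of $X$ and $Y$ are free over $B$. So there is a non-zero $B$-linear map $X\to Y$. By \eqref{double} it lies in $[X,Y]$, as required.

The remaining assertions follow from Lemma \ref{formal} and from the projectivity of $\CA$ and $\CA/\CO$, which makes $\CA$ a projective generator over $\CO$. The antipode exchanges the two sides. \qed

\begin{lem}\label{essential}
Let the antipode of $\CA$ be bijective, and let $\CO$ be any Hopf subalgebra. A non-zero finite-dimensional subcomodule $X$ of an object of $\fC$ has zero annihilator in $\CO$. Consequently, a proper subobject $N'\subset N$ in $\fC$ is never an essential $\CO$-submodule.
\end{lem}

\begin{proof}
Let $I$ be the annihilator. For $o\in I$ and $x\in X$ we have
$$o_1\ot o_2x=\delta(ox_0)\cdot(S^{-1}(x_{-1})\ot1)=0.$$
So $\Delta(I)\subset\CO\ot I$. Then $\epsilon(o)1=S(o_1)o_2\in I$, which gives $\epsilon(I)=0$. Hence $o=o_1\epsilon(o_2)=0$.

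If $N'$ were essential, the annihilator of every finite subset of $N/N'$ would be an essential left ideal. This contradicts the first assertion.
\end{proof}

\ssec{The antipode}\label{antipode}
For a Hopf algebra $H$, the direct limit $\widehat H$ of copies of $H$ along $S^2$ is a Hopf algebra with bijective antipode \cite{Sch}.

We recover Sciandra's theorem, whose original proof also uses annihilators and uniform dimension. Let $\CO$ have finite uniform dimension. The antipode of a stably finite Hopf algebra is injective \cite[Theorem A(i)]{Sk1}, so $\CO\subset\widehat\CO$.

Let $u$ be a matrix over $\CO$ with $\Delta u_{ij}=\sum_l u_{il}\ot u_{lj}$. Let $X$ be the $\widehat\CO$-comodule with $\delta(x_i)=\sum_jS^{-1}(u_{ji})\ot x_j$; its matrix is the inverse of $u^t$. The elements $\sum_iu_{il}\ot x_i\in\CO\ot X$ are coinvariant and linearly independent over $\CO$. They generate a subobject of the same uniform dimension as $\CO\ot X$. It is therefore essential, and by Lemma \ref{essential} it is everything. So $u^t$ is invertible over $\CO$, which means that $S^{-1}(u_{ij})\in\CO$.

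\ssec{Proof of Theorem \ref{main}, cases (2) and (3)}
The antipode of $\CO$ is bijective, so $\CO$ embeds in $\widehat\CA$. The algebra $\widehat\CA$ is stably finite if $\CA$ is.

By Lemma \ref{essential}, uniform dimension increases strictly along chains in $\fC(\widehat\CA,\CO)$ of subobjects of $\CO\ot X$, for $X$ finite-dimensional. So these objects have finite length. By Lemma \ref{EX} and Theorem \ref{criterion}, all objects of $\fC(\widehat\CA,\CO)$ are projective over $\CO$.

Every object of $\fC(\CA,\CO)$ is also an object of $\fC(\widehat\CA,\CO)$, and we conclude as in case (1). For flatness on the right, pass to opposite products and coproducts. This preserves the hypotheses, since $S$ is an isomorphism $\CO\simeq\CO^{op,cop}$. \qed

\section{Further properties of the equivalence}

Without (ii), the equivalence survives after enlarging $\CO$. The description of $\CA^\fa$ as a dominion used below is standard; see \cite{Sk5}.

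\begin{prop}\label{dominion}
Let $\CA$ be stably finite with bijective antipode, and let $\CO$ be any Hopf subalgebra. Then $\CO'=\CA^\fa$ is a Hopf subalgebra with bijective antipode, and $\fC(\CA,\CO')\simeq\fa\comod$. In particular, $\Ind$ is exact and faithful. The inclusion $\CO\to\CO'$ is an epimorphism of rings.
\end{prop}

\begin{proof}
The maps $a\ot b\mapsto ab_1\ot\pi(b_2)$ and $a\ot b\mapsto ab_2\ot\pi(b_1)$ are bijections $\CA\ot_\CO\CA\to\CA\ot\fa$. Their inverses send $a\ot\pi(b)$ to $aS(b_1)\ot b_2$ and $aS^{-1}(b_2)\ot b_1$. Hence
$$\CO'=\{a\mid a\ot1=1\ot a\text{ in }\CA\ot_\CO\CA\}=\{a\mid\pi(a_1)\ot a_2=\pi(1)\ot a\}.$$
So $\CO'$ is a subalgebra and both a left and a right coideal. By the middle description, a matrix over $\CO'$ that is invertible over $\CA$ is invertible over $\CO'$. Therefore $\CO'$ is stable under $S^{\pm1}$.

Since $\pi(a)=\epsilon(a)\pi(1)$ on $\CO'$, the pair $\CO'\subset\CA$ has the same coalgebra $\fa$ and satisfies (ii). Theorem \ref{main}(1) gives the equivalence. It also shows that $\CO'$ is a direct summand of $\CA$ on each side. So $\CO'\ot_\CO\CO'$ embeds in $\CA\ot_\CO\CA$, and $a\ot1=1\ot a$ holds in $\CO'\ot_\CO\CO'$ for all $a\in\CO'$. This is the criterion for a ring epimorphism.
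\end{proof}

If $\CA$ is Noetherian, then so is $\CO'$, by faithful flatness. The question left open in the introduction is therefore whether an epimorphism from a Hopf algebra to a Noetherian one must be onto.

\section{Counterexamples}

Both examples are detected by the following test.

\begin{lem}\label{test}
Let both antipodes be bijective. Let $\beta:V\ot X\to Y$ be a map of finite-dimensional $\CA$-comodules, where $V$ is an $\CO$-comodule. Assume that

\noindent{\em (1)} if $g\in\End_k(X)$ and $h\in\End_k(Y)$ satisfy $h\beta=\beta(1\ot g)$, then $g$ is a scalar;

\noindent{\em (2)} $\End_k(X)$ is not an $\CO$-comodule.

\noindent Then (ii) fails, $\Psi$ is not full, and $\CA$ is not flat over $\CO$ on either side.
\end{lem}

\begin{proof}
The maps $\beta(v\ot\cdot)$ lie in $[X,Y]$, so they are $\fa$-colinear. By (1), $\fa^*$ acts on $X$ by scalars. Thus $\End^\fa(X)=\End_k(X)\ne[X,X]$, and Lemma \ref{inner} gives the first two claims.

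Suppose that $\CA$ is flat as a right $\CO$-module. Then $\Psi$ is exact by \eqref{fund}. For $N\ne0$, Lemma \ref{essential} embeds $\CO$ in some $N^n$. So $\CA\ot_\CO N\ne0$, and hence $\Psi(N)\ne0$. This contradicts Lemma \ref{formal}. The antipode exchanges the two sides.
\end{proof}

\ssec{Proof of Theorem \ref{sharp}(a)}
We use the Yangian of $\mathfrak{gl}_3$ over $\CC$, with the conventions of \cite[Chapter 1]{Ml}. It is generated by the coefficients of a matrix $T(u)=(t_{ij}(u))$, with
$$\Delta t_{ij}(u)=\sum_lt_{il}(u)\ot t_{lj}(u),\qquad S(T(u))=T(u)^{-1},$$
and $S$ is bijective. A $\mathfrak{gl}_3$-module and a number $a$ define an evaluation module, on which $t_{ij}(u)$ acts by $\delta_{ij}+E_{ij}/(u-a)$. Let $V_a$ and $V'_a$ be the evaluation modules of $\CC^3$ and of its dual. Let $\CC_f$ be the line on which $T(u)$ acts by the scalar series $f$.

Let $\CA$ be the Hopf algebra of matrix coefficients of all finite-dimensional modules. It is residually finite-dimensional by Sect.~\ref{quantum}.

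Put $P=\sum E_{ij}\ot E_{ji}$ and $Q=\sum E_{ij}\ot E_{ij}$. The matrix $T(u)$ acts by $1+Q/(u-a)$ on $V_a$, and by $1-P/(u-a)$ on $V'_a$. On a dual module it acts by the partial transpose of the inverse. Since $Q^2=3Q$ and $P^2=1$, we find
$$V_a^*\simeq V'_{a-3},\qquad (V'_a)^*\simeq V_a\ot\CC_{f_a},\qquad f_a=\frac{(u-a)^2}{(u-a)^2-1}.$$
Let $\CO$ be generated by the matrix coefficients of $V_a$, $V'_a$ and $\CC_{f_a^{\pm1}}$ for $a\in3\ZZ$. By these formulas it is a Hopf subalgebra with bijective antipode. Its finite-dimensional comodules are the subquotients of sums of tensor products of these modules. (Subcategories generated by one module and its duals are studied for quantum affine algebras in \cite{KKOP}.)

Take $V=V_0$ and $X=V_1$, and let $Y$ be the evaluation module of $\Lambda^2\CC^3$ at $0$. On $V\ot X$, the series $t_{ij}(u)$ acts by
$$\delta_{ij}+\frac{E_{ij}\ot1}{u}+\frac{1\ot E_{ij}}{u-1}+\frac{P(1\ot E_{ij})}{u(u-1)}.$$
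The wedge product $\beta$ satisfies $\beta P=-\beta$, so it is a module map $V\ot X\to Y$. The kernel of $\beta(v\ot\cdot)$ is $\CC v$ for $v\ne0$. Hence a map $g$ as in Lemma \ref{test}(1) preserves every line, and is a scalar.

To check (2), we follow the eigenvalues of $t_{11}(u)$, as in \cite{Kn}. For $l\ne1$, the series $t_{1l}(u)$ raises the $E_{11}$-weight. So $t_{11}(u)$ acts on a tensor product by a block triangular matrix with diagonal part $t_{11}(u)\ot t_{11}(u)$. Its eigenvalues are therefore multiplicative.

The functions $y_a=(u-a+1)/(u-a)$, $a\in\ZZ$, are multiplicatively independent. The eigenvalues of $t_{11}(u)$ are $1$ and $y_a$ on $V_a$, and $1$ and $y_{a+1}^{-1}$ on $V'_a$. Also $f_a=y_{a+1}/y_a$. So on any $\CO$-comodule the eigenvalues lie in the group generated by the $y_a$ with $a\equiv0,1\pmod 3$. But $\End_\CC(X)\simeq V_1\ot V'_{-2}$ has the eigenvalue $y_{-1}^{-1}$, which is not in this group.

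Lemma \ref{test} now proves (a). By Proposition \ref{dominion}, $\CO\to\CA^\fa$ is a non-surjective epimorphism, which proves the last assertion of the theorem. \qed

\ssec{A universal example}
The next construction is a coloured variant of Manin's Hopf algebra of $k[x,y,z]$. The presentation and the use of the diamond lemma are modelled on the work of Raedschelders and Van den Bergh \cite{RV}.

Let $F=\bigoplus_{i=0}^3F_i$ have a basis $e_I$, $I\subset\{1,2,3\}$, graded by $|I|$. Write $\bar I$ for the complement of $I$, and define
$$\nu(e_I)=\sum_{I=J\sqcup K}e_J\ot e_K,\qquad
\mu(e_J\ot e_K)=\begin{cases}e_{J\cap K}&\text{if }\bar J\cap\bar K=\emptyset,\\0&\text{otherwise.}\end{cases}$$
This is the tensor cube of the Frobenius algebra $k[x]/(x^2)$. So $\nu$ is coassociative, $\mu$ is associative, and
\begin{equation}\label{frob}
(1\ot\mu)(\nu\ot1)=\nu\mu=(\mu\ot1)(1\ot\nu).
\end{equation}

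For integers with $0\le b-a\le3$, let $[a,b]$ denote a copy of $F_{b-a}$; we call it an interval. Whenever all three intervals are defined, we have the components
$$\nu:[a,c]\to[a,b]\ot[b,c],\qquad \mu:[b,c]\ot[c-3,d]\to[b,d].$$
Take the free algebra on letters $t^\sigma_{IJ}$, where $\sigma$ is an interval of length $1$ or $2$ and $|I|=|J|$ is its length. For intervals of length $0$ or $3$, put $t^\sigma_{II}=1$. For a vector $v$ in a tensor product of intervals and a covector $\xi$, define $t(v,\xi)$ by multilinearity from
$$t(e_{I_1}\ot\dots\ot e_{I_r},\,e^*_{J_1}\ot\dots\ot e^*_{J_r})=t^{\sigma_1}_{I_1J_1}\cdots t^{\sigma_r}_{I_rJ_r}.$$
Let $\CA$ be the quotient by the relations
\begin{equation}\label{rel}
t(\phi v,\xi)=t(v,\phi^*\xi),\qquad \phi\text{ a component of }\nu\text{ or }\mu.
\end{equation}
A relation is trivial if one of the two tensor factors has length $0$ or $3$. The algebra $\CA$ is a bialgebra, the intervals are comodules with matrices $t^\sigma$, and the components of $\nu$ and $\mu$ are colinear.

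For $\sigma=[a,b]$ put $\sigma'=[b,a+3]$. After indexing $t^{\sigma'}$ by complements, the relations for the pairs $(\sigma,\sigma')$ and $(\sigma',\sigma)$ say exactly that
\begin{equation}\label{inverse}
t^{\sigma'}\text{ is the two-sided inverse of the transpose of }t^\sigma.
\end{equation}
So every $t^\sigma$ and its transpose are invertible. Hence $\CA$ is a Hopf algebra with bijective antipode.

Order subsets by $\sum_{i\in I}2^i$. Order letters by interval (in any well-ordering), then by row $I$, then by column $J$. Order words by length, then lexicographically. Write $I\gg I'$ if every element of $I$ exceeds every element of $I'$. For basis vectors $v,\xi$, the non-trivial relations \eqref{rel} have distinct leading words, namely
$$t^{[a,b]}_{IJ}\,t^{[b,c]}_{I'J'}\ \text{ with }I\gg I',\qquad
t^{[b,c]}_{IJ}\,t^{[c-3,d]}_{I'J'}\ \text{ with }\bar J'\gg\bar J.$$
Call a word \emph{reduced} if it contains none of these.

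\begin{lem}\label{basis}
The reduced words form a basis of $\CA$.
\end{lem}

\begin{proof}
By the diamond lemma \cite[Theorem 1.2]{Be}, it suffices to resolve, relative to the order, each word $w$ of length $3$ in which both adjacent pairs are leading words.

If both pairs come from $\nu$, the rows of $w$ are $\{3\},\{2\},\{1\}$. If both come from $\mu$, the complements of its columns are $\{1\},\{2\},\{3\}$. According to the types of the two pairs, put
\begin{align*}
(\nu,\nu):&\quad Z=t((\nu\ot1)\nu e_{\{1,2,3\}},\xi),\\
(\mu,\mu):&\quad Z=t(v,(\mu\ot1)^*\mu^*e_\emptyset^*),\\
(\nu,\mu):&\quad Z=t((\nu\ot1)v,(1\ot\mu)^*\xi),\\
(\mu,\nu):&\quad Z=t((1\ot\nu)v,(\mu\ot1)^*\xi).
\end{align*}
Here $v,\xi$ are the basis vectors determined by $w$.

In each case $Z$ is a sum of distinct words, of which $w$ is the largest. It is a sum of quadratic parts of relations multiplied by a letter on the right. It is also such a sum with the letter on the left. Applying these relations gives elements $Z_1$ and $Z_2$ of length at most $2$. All the multiples of relations used have leading word smaller than $w$, apart from the two reductions of $w$ itself. So it is enough to check that $Z_1-Z_2$ is a linear combination of relations.

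In case $(\nu,\nu)$, both $Z_i$ reduce to $t(e_{\{1,2,3\}},\nu^*(\nu\ot1)^*\xi)$, by coassociativity. Case $(\mu,\mu)$ follows in the same way from associativity. In the two mixed cases, \eqref{frob} shows that $Z_1$ and $Z_2$ are, in some order,
$$t(v,\mu^*\nu^*\xi)\quad\text{and}\quad t(\nu\mu v,\xi).$$
Both reduce to $t(\mu v,\nu^*\xi)$.
\end{proof}

\ssec{Proof of Theorem \ref{sharp}(b)}
Put $\sigma_{2m}=[3m,3m+1]$ and $\sigma_{2m+1}=[3m+1,3m+3]$, so that $\sigma_{n+1}=\sigma_n'$. Let $\CO\subset\CA$ be generated by the entries of the matrices $t^{\sigma_n}$, $n\in\ZZ$. By \eqref{inverse}, it is a Hopf subalgebra with bijective antipode.

Among these intervals, the only pairs subject to a relation are $(\sigma_n,\sigma_{n\pm1})$. By Lemma \ref{basis}, the reduced words in these letters are a basis of $\CO$, and \eqref{inverse} is a complete set of relations for $\CO$.

Thus $\CO$ is obtained from the free algebra on the entries of $t^{\sigma_0}$ by successively inverting matrices. A matrix that is invertible modulo a square-zero ideal is invertible. So homomorphisms from $\CO$ lift along square-zero extensions. The second Hochschild cohomology of $\CO$ therefore vanishes for all bimodules, and $\CO$ has global dimension at most $1$.

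We apply Lemma \ref{test} to $\mu:[1,3]\ot[0,2]\to[1,2]$, noting that $[1,3]=\sigma_1$. Put $x_i=e_{\overline{\{i\}}}$. Then $\mu(x_i\ot x_i)=0$, and $\mu(x_i\ot x_j)=e_{\{l\}}$ when $\{i,j,l\}=\{1,2,3\}$.

Let $(g,h)$ be as in condition (1). The map $g$ preserves the kernel $kx_i$ of each $\mu(x_i\ot\cdot)$, so $gx_j=g_jx_j$ for some scalars $g_j$. Then $he_{\{l\}}=g_je_{\{l\}}$ for both indices $j\ne l$. Hence $g$ is a scalar.

The perfect pairing $\mu:[2,3]\ot[0,2]\to[2,2]$ identifies $\End_k([0,2])$ with $[0,2]\ot[2,3]$. The matrix coefficients of this comodule include reduced words in the letters of $[0,2]$ and $[2,3]$. By Lemma \ref{basis} these do not lie in $\CO$, which gives (2).

So $\CA$ is not flat over $\CO$. In particular, the global dimension of $\CO$ is exactly $1$. \qed

\end{document}
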